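\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\E{\mathbb E}
\def\PP{\mathbb P}
\def\la{\langle}
\def\ra{\rangle}
\def\cS{\mathcal S}
\def\cB{\mathcal B}
\def\cL{\mathcal L}
\def\cW{\mathcal W}
\def\eps{\varepsilon}

\begin{document}

\title[Sharp integrability and exponential stability for SCSF]{Sharp integrability of the ergodic measure and exponential stability of plane stochastic curve shortening flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Degenerate noise, invariant measures, exponential moments, exponential mixing.}

\begin{abstract}
For curve shortening flow with additive, possibly degenerate noise we show that $\|u\|_{H^1_0}$, $[Du_x]^{2/3}$ and $\|(\arctan u_x)_x\|_{L^2}^2$ have exponential moments under the invariant measure, and that none of the three powers can be raised. We also prove exponential convergence to equilibrium from every initial datum in $L^2$.
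\end{abstract}

\maketitle

\section{Introduction and preliminaries}

This paper concerns the long time behaviour of the stochastic curve shortening flow
\begin{equation}\label{sde}
du(t)=Au(t)\,dt+\sigma\,dW_t,\qquad Au=(\arctan u_x)_x,
\end{equation}
on $(0,1)$ with Dirichlet boundary conditions. The state space is $H=L^2(0,1)$ with norm $\|\cdot\|$, and $E=H^1_0(0,1)$ carries the norm $\|u\|_E=\|u_x\|$. The process $W$ is a cylindrical Wiener process on a separable Hilbert space $U\neq\{0\}$. The only assumption is that $\sigma:U\to E$ is Hilbert--Schmidt, and we fix $\kappa>0$ with $\|\sigma\|^2_{L_2(U,E)}\le\kappa$.

Es-Sarhir and von Renesse \cite{ER} proved that \eqref{sde} has a unique invariant measure $\mu$. Together with Stannat \cite{ERS} they showed that
\[
\int\Bigl([Du_x]^{1/2}+\|u\|_E^{1/2}+\|Au\|^2\Bigr)\,\mu(du)<\infty,
\]
where $[Du_x]$ is the total variation of $u_x$, and deduced stability with rate $t^{-1/4}$ for $\frac12$-H\"older observables and initial data in $E$. The later theory of Seib, Stannat and T\"olle \cite{SST} for singular $\Phi$-Laplace equations gives the same exponents for \eqref{sde}. Rates faster than any power are known for the singular $p$-Laplace equation \cite{BT}, whose flux is unbounded, and exponential decay is known for curve shortening with transport noise \cite{GSWZ}, where solutions tend to zero. For \eqref{sde}, exponential mixing is recorded as an open problem in \cite[\S1.5]{Sr}.

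We prove that for some $\lambda>0$
\[
\int\exp\Bigl(\lambda\bigl([Du_x]^{2/3}+\|u\|_E+\|Au\|^2\bigr)\Bigr)\,\mu(du)<\infty
\]
(Theorem \ref{moments}), and that the flow is exponentially stable on all of $H$ (Theorem \ref{stability} and Corollary \ref{mixing}). The lack of strong dissipativity, which in \cite{ERS} was expected to prevent this, only forces a prefactor that grows exponentially with the initial datum. By Theorem \ref{sharp}, the powers $\frac23$, $1$, $2$ and the resulting order of the mixing time are optimal. We do not treat rougher noise, and we do not optimize the dependence of the rate on $\kappa$.

\smallskip
The following facts are taken from \cite{ER}, see also \cite{GT}. For $u_0\in E$ equation \eqref{sde} has a unique variational solution in the triple $E\subset H\subset E^*$. As $-A$ is monotone, the $H$-distance of two solutions does not increase, so solutions are defined by continuity for all $u_0\in H$. They form a Markov process with semigroup $(P_t)$ and unique invariant probability measure $\mu=\mu_\sigma$, and $\frac1T\int_0^TP_t(u_0,\cdot)\,dt\to\mu$ weakly on $H$. If $\tilde u$ solves \eqref{sde} with $\tilde\sigma$ in place of $\sigma$, then It\^o's formula gives
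\begin{equation}\label{approx}
\E\|u(t)-\tilde u(t)\|^2\le\|u_0-\tilde u_0\|^2+t\,\|\sigma-\tilde\sigma\|^2_{L_2(U,H)}.
\end{equation}

Let $\cS$ be the space of smooth, odd, $2$-periodic functions. We call $\sigma$ \emph{smooth} if it has finite rank and range in $\cS$. For such $\sigma$ and $u_0\in\cS$ the solution stays in $\cS$ and is continuous in time with values in every $C^k$. Indeed, with $z=\sigma W$ the function $y=u-z$ solves $\partial_ty=(\arctan(y_x+z_x))_x$ pathwise on the circle, and the maximum principle for $y_x$ gives the a priori bound
\[
\|y_x(t)\|_\infty\le\|y_x(0)\|_\infty+\int_0^t\bigl(\|z_{xxx}\|_\infty+\|z_{xx}\|_\infty^2\bigr)\,ds .
\]
So the equation is uniformly parabolic on bounded time intervals, with coefficients smooth in $x$ and H\"older in $t$, and the classical theory \cite{LSU} applies. All computations below are made for smooth data. They carry over by \eqref{approx}, on projecting $u_0$ and $\sigma$ onto the span of $e_k=\sqrt2\sin(k\pi x)$, $k\le j$. This projection preserves the bound $\kappa$.

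\section{Exponential moments of the invariant measure}

For $u\in E$ we write $p=u_x$, $\omega=1+p^2$, $\theta=\arctan p$, and
\[
R(u)=(1+\|u\|_E^2)^{1/2},\qquad M(u)=[Du_x],\qquad N(u)=\|Au\|=\|\theta_x\|,
\]
with the value $+\infty$ where these are undefined and on $H\setminus E$. Let $G$ be the primitive of $\arctan$ with $G(0)=0$. Its convex conjugate is $G^*(\vartheta)=-\log\cos\vartheta$ for $|\vartheta|<\pi/2$, and $+\infty$ otherwise. In this section $c,C>0$ depend only on $\kappa$.

\begin{theorem}\label{moments}
There are $\lambda,C>0$, depending only on $\kappa$, such that
\begin{equation}\label{mom1}
\int e^{\lambda\|u\|_E}\,\mu(du)+\int e^{\lambda[Du_x]^{2/3}}\,\mu(du)\le C.
\end{equation}
Moreover, for $0<\alpha<1/\kappa$,
\begin{equation}\label{mom2}
\int e^{\alpha\|(\arctan u_x)_x\|^2}\,\mu(du)\le(1-\alpha\kappa)^{-1/2}.
\end{equation}
In particular $\mu$ is concentrated on $H^2(0,1)\cap E$, and each moment of $\|u_{xx}\|$ is bounded in terms of $\kappa$.
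\end{theorem}

The right-hand side of \eqref{mom2} is the exact value for the linearized equation with noise in one Fourier mode. Gaussian tails of the drift are known for Gibbs measures with bounded Hessian (see e.g.\ \cite{AC}), but $\mu$ is in general neither explicit nor reversible.

\begin{proof}
The last assertion follows from the others, because $\|p\|_\infty\le M$ and hence $\|u_{xx}\|\le(1+M^2)N$.

Let $\sigma$ be smooth and $u_0=0$. Fix $n,T>0$, put $\cB=\{u\in\cS:\|u\|_{C^3}\le n\}$, and let $T_n$ be the first time at which $\|u(t)\|_{C^3}=n$. We first prove the estimates for the probability measure $\nu$ on $\cB$ given by
\[
\int f\,d\nu=\frac1{\E(T\wedge T_n)}\,\E\int_0^{T\wedge T_n}f(u(t))\,dt .
\]

\smallskip\noindent\emph{Step 1: the norm of $E$.}
Let $\cL$ denote the Kolmogorov operator of \eqref{sde}. Put $h=(1+\|u\|^2)^{1/2}$, $L=\|p\|_{L^1}$, $D=\int p_x^2/\omega\,dx$ and $b=2+\kappa/2$. Since $p\theta\ge|p|-1$ and $h\le1+L$,
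\begin{equation}\label{Lh}
\cL h\le\frac{b-(1+L)}h\le\frac bh-1,\qquad \cL R\le\frac{\kappa/2-D}R .
\end{equation}
As in \cite{ERS} we use $R^2-1=-\int up_x\,dx\le LR\sqrt D$, which gives $L^2D\ge R^2-2$. If $1+L\ge2b$, then $\cL h\le-\frac12$. Otherwise $D\ge(R^2-2)/(4b^2)$. In both cases $V=h+R$ satisfies $\cL V\le-\frac14$ once $R\ge C$, while $\cL V\le C$ everywhere. The quadratic variation of $V(u(t))$ grows at rate at most $4\kappa$, and $V\le2R$. For $\lambda=1/(16\kappa)$ we get
\[
\cL e^{\lambda V}\le\lambda e^{\lambda V}(\cL V+2\lambda\kappa)\le C-\tfrac\lambda8e^{\lambda V}.
\]
As $V$ is minimal at $0$, It\^o's formula shows $\int\cL e^{\lambda V}d\nu\ge0$. Hence
\begin{equation}\label{Rbound}
\int e^{\lambda R}\,d\nu\le C .
\end{equation}

The quantities $M$ and $N$ involve two derivatives, whereas $\kappa$ controls only one derivative of the noise. We therefore apply It\^o's formula to functions which measure the distance to a sublevel set. They are inf-convolutions of Moreau--Yosida type, and a one-sided expansion suffices for them.

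\begin{lemma}\label{ito}
Let $F:\cB\to[0,\infty)$ with $F(0)=0$. Suppose that there are a bounded family $(g_u)_{u\in\cB}$ in $H$, a number $\Lambda$ and a function $K\ge0$ such that
\[
\rho(u,v):=F(v)-F(u)-\la g_u,v_x-u_x\ra\le\Lambda\|v-u\|_E^2,\qquad
\limsup_{\|v-u\|_E\to0}\frac{2\rho(u,v)}{\|v-u\|_E^2}\le K(u)
\]
for $u,v\in\cB$. If $f$ is bounded, measurable and $\la g_u,\theta_{xx}\ra+\frac\kappa2K(u)\le f(u)$ on $\cB$, then $\int f\,d\nu\ge0$.
\end{lemma}

\begin{proof}
The hypotheses make $F$ Lipschitz for $\|\cdot\|_E$. Start the process at $u\in\cB$ with $\|u\|_{C^3}<n$, and let $v=u(\delta\wedge T_n)$, $\delta\le1$. Since $A$ maps $\cB$ to a bounded subset of $E$, we have $\E\|v-u\|_E^2\le\kappa\delta+O(\delta^{3/2})$ and $\E\|v-u\|_E^4=O(\delta^2)$. Also
\[
\E\la g_u,v_x-u_x\ra=\E\int_0^{\delta\wedge T_n}\la g_u,\theta_{xx}(s)\ra\,ds .
\]
So $\delta^{-1}(\E F(v)-F(u))$ is bounded above uniformly in $u$ and $\delta$, and its upper limit as $\delta\to0$ is at most $f(u)$. Now start at $0$ and let $\phi(t)=\E F(u(t\wedge T_n))$. By the Markov property $\phi(t)-\Lambda't$ is nonincreasing for some $\Lambda'$, and by Fatou's lemma $\phi'(t)\le\E[f(u(t));t<T_n]$ for a.e.\ $t$. The claim follows from $0\le\phi(T)\le\int_0^T\phi'\,dt$.
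\end{proof}

Note that on $\cB$ convergence in $E$ implies convergence in $C^2$.

\smallskip\noindent\emph{Step 2: the drift.}
For $r>0$ let
\[
F(u)=\min\Bigl\{\int\bigl(G(p)+G^*(\vartheta)-\vartheta p\bigr)\,dx:\ \vartheta\in H^1(0,1),\ |\vartheta|\le\tfrac\pi2,\ \|\vartheta_x\|\le r\Bigr\}.
\]
The minimum exists because the admissible set is compact in $C[0,1]$. The integrand is nonnegative and vanishes exactly for $\vartheta=\theta$. Using the minimizer $\vartheta$ for $u$ as a competitor for $v$, and $G''\le1$, we obtain $\rho(u,v)\le\frac12\|v-u\|_E^2$ with $g_u=\theta-\vartheta$. Since $\theta_x$ vanishes at $0$ and $1$,
\[
\la g_u,\theta_{xx}\ra=-\la\theta_x-\vartheta_x,\theta_x\ra\le-N(N-r).
\]
If $N(u)\le r$, then $g_u=0$. If $N(u)<r$, then $F$ vanishes near $u$ in $\cB$. So Lemma \ref{ito} applies with $K=1_{\{N\ge r\}}$ and gives
\[
\int N(N-r)_+\,d\nu\le\frac\kappa2\,\nu(N\ge r).
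\]
Letting $r\to0$ for $k=1$, and integrating against $r^{2k-3}dr$ for $k\ge2$, we find
\[
\int N^{2k}d\nu\le(2k-1)\frac\kappa2\int N^{2k-2}d\nu .
\]
Thus the even moments of $N$ are at most those of a centred Gaussian variable of variance $\kappa/2$. This is \eqref{mom2} for $\nu$.

\smallskip\noindent\emph{Step 3: the total variation.}
Fix $m\ge1$, $\beta=m^{-1/2}$ and $r\ge2m^{3/2}$. For $q\in H^1(0,1)$ put
\[
\Psi(p,q)=\int\sqrt{\beta^2(1+p^2)^2+q_x^2}\;dx,\qquad \Psi(u)=\Psi(p,p)\ge M(u),
\]
and define
\[
F(u)=\inf_q\Bigl\{\frac12\|p-q\|^2+\frac1{2m}\bigl(\Psi(p,q)-r\bigr)_+^2\Bigr\}.
\]
If $\Psi(u)\le r$, as is the case for $u=0$, then $F(u)=0$, and we set $q=p$, $\tau=0$.

\begin{lemma}\label{minimizer}
If $u\in\cB$ and $\Psi(u)>r$, there are $\tau>0$ and a smooth $\xi:[0,1]\to(-1,1)$ with $\xi(0)=\xi(1)=0$ such that $q=p+\tau\xi_x$ attains the infimum and, with $s=\sqrt{1-\xi^2}$,
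\begin{equation}\label{EL}
q_x=\beta\omega\,\xi/s,\qquad \Psi(p,q)=r+m\tau .
\end{equation}
\end{lemma}

\begin{proof}
For given $\tau>0$ the first identity is the Dirichlet problem
\[
-\tau\xi_{xx}+\beta\omega\,\xi(1-\xi^2)^{-1/2}=p_x .
\]
Its nonlinearity is increasing, and the constants $\pm\xi_0$ with $\beta\xi_0(1-\xi_0^2)^{-1/2}=\|\theta_x\|_\infty$ are a super- and a subsolution. So there is a unique solution. It satisfies $|\xi|\le\xi_0<1$, is smooth, and depends continuously on $\tau$. In particular $q_x$ and $\Psi(p,q)$ are bounded uniformly in $\tau$. Testing with $\xi$ gives $\|q-p\|^2=\tau^2\|\xi_x\|^2\le\tau M(u)$. Hence $q\to p$ weakly in $H^1$ as $\tau\to0$, and $\liminf\Psi(p,q)\ge\Psi(u)>r$. The intermediate value theorem yields $\tau$ with $\Psi(p,q)=r+m\tau$. The functional to be minimized is convex, and its derivative at this $q$ in a direction $\zeta$ is $\tau\int(\xi_x\zeta+\xi\zeta_x)\,dx=0$.
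\end{proof}

In the situation of the lemma $\Psi(p,q)=\int(\xi q_x+\beta\omega s)\,dx$, so an integration by parts gives
\begin{equation}\label{star}
r+m\tau+\tau\|\xi_x\|^2\le R\|\xi_x\|+\beta R^2 .
\end{equation}
It follows that $m\tau\le R^2/(4\tau)+\beta R^2$, and therefore $\tau\beta\le1+2R^2/m^2$.

We now check the hypotheses of Lemma \ref{ito}. As a function of $p$, the integrand of $\Psi(p,q)$ has derivative $2\beta ps$, where $s=\beta\omega(\beta^2\omega^2+q_x^2)^{-1/2}\le1$ in agreement with \eqref{EL}. Its second derivative lies in $[0,6\beta]$. Use $q$ as a competitor for $v$, together with the inequality $(a+d)_+^2\le a_+^2+2a_+d+d^2$. With $g_u=p-q+2\tau\beta ps$ this gives, for all $u,v\in\cB$,
\[
2\rho(u,v)\le\Bigl(1+6\tau\beta+m^{-2}\bigl(2R+3\|v-u\|_E\bigr)^2\Bigr)\|v-u\|_E^2 .
\]
The family $(g_u)$ is bounded, $g_u=0$ if $\Psi(u)\le r$, and $F$ vanishes near $u$ if $\Psi(u)<r$. So we may take $K=16(1+R^2/m^2)1_{\{\Psi\ge r\}}$.

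Let $\Psi(u)>r$ and $X=\int(p_x-q_x)^2/\omega\,dx$. By \eqref{EL} we have $\theta_x=\beta\xi/s-\tau\xi_{xx}/\omega$, and thus
\begin{align*}
\la g_u,\theta_{xx}\ra&=\tau\int\xi_{xx}\theta_x\,dx-2\tau\beta\int(ps)_x\theta_x\,dx\\
&=-X-\tau\beta\int\Bigl(\frac{\xi_x^2}{s^3}+2s\omega\theta_x^2-\frac{2\xi\xi_x\,p\theta_x}s\Bigr)dx
\le-X-\frac{\tau\beta}2\|\xi_x\|^2 .
\end{align*}
Here we used $2|\xi_xp\theta_x|/s\le\xi_x^2/(2s^3)+2sp^2\theta_x^2$. On the other hand, the second derivative of the integrand of $\Psi$ with respect to $q_x$ is at most $1/(\beta\omega)$, so
\[
\Psi(u)\le\Psi(p,q)+\int\xi(p_x-q_x)\,dx+\frac X{2\beta}=r+m\tau+\tau\|\xi_x\|^2+\frac X{2\beta}.
\]
If $R\le m$, then \eqref{star} and $r\ge2m^{3/2}$ force $\|\xi_x\|^2\ge m$. Hence, on all of $\cB$,
\[
\la g_u,\theta_{xx}\ra\le-\frac\beta4(\Psi(u)-r)_+1_{\{R\le m\}} .
\]

Put $Y=\beta\Psi1_{\{R\le m\}}$ and $\phi(y)=\int(Y-y)_+d\nu$. Lemma \ref{ito} with $r=y/\beta$, combined with \eqref{Rbound} on the set $\{R>m\}$, shows that
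\[
\phi(y)\le64\kappa\,\nu(Y\ge y)+Ce^{-cm},\qquad y\ge2m .
\]
In particular $\phi(2m)\le C$. Since $\nu(Y\ge y)=-\phi'(y)$ for a.e.\ $y$, Gronwall's lemma gives $\phi(3m)\le Ce^{-cm}$. Therefore
\[
\nu(M\ge4m^{3/2})\le\nu(R>m)+\nu(Y\ge4m)\le Ce^{-cm}
\]
for every $m\ge1$. Together with \eqref{Rbound} this is \eqref{mom1} for $\nu$, after decreasing $\lambda$.

\smallskip\noindent\emph{Step 4: passage to $\mu$.}
Letting $n\to\infty$ we obtain the estimates for $\frac1T\int_0^TP_t(0,\cdot)\,dt$ and smooth $\sigma$. Next approximate a general $\sigma$ by \eqref{approx}, and then let $T\to\infty$. Both limits are weak limits on $H$. The sublevel sets of $M$ are compact in $E$, so the measures are tight on $E$ and converge weakly on $E$ as well. As $R$, $M$ and $N$ are lower semicontinuous on $E$, the estimates persist.
\end{proof}

\section{Exponential stability}

\begin{theorem}\label{stability}
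For every $\lambda>0$ there are $C,\gamma>0$, depending only on $\lambda$ and $\kappa$, such that any two solutions of \eqref{sde} with initial data $u_0,v_0\in H$ satisfy
\[
\E\|u(t)-v(t)\|^2\le Ce^{\lambda(\|u_0\|+\|v_0\|)}e^{-\gamma t}\,\|u_0-v_0\|^2,\qquad t\ge0 .
\]
\end{theorem}

\begin{proof}
By \eqref{approx} we may assume that all data are smooth. The main point is that solutions enter a bounded subset of $E$ in a time which does not depend on their initial $E$-norm. As in the interior gradient estimates for mean curvature flow \cite{EH}, we weight the slope by a function of the height.

\begin{lemma}\label{smoothing}
For every $r>0$ there is $R_1=R_1(r,\kappa)$ such that $\|u_0\|\le r$ implies
\[
\PP\Bigl(\sup_{2\le t\le3}R(u(t))\le R_1\Bigr)\ge\frac34 .
\]
\end{lemma}

\begin{proof}
Let $\Phi(u)=\int G(p)\,dx$. By It\^o's formula, $\Phi(u(t))-\kappa t/2$ and $R(u(t))^2-\kappa t$ are supermartingales. Since $G(p)\le p\theta$, the formula for $\|u\|^2$ gives $2\E\int_0^1\Phi(u(t))\,dt\le r^2+\kappa$, so $\E\Phi(u(1))\le r^2+\kappa$. Moreover $\|u\|_\infty\le\Phi(u)+1$, because $G(p)\ge|p|-1$. Put $z=\sigma W$ and $y=u-z$. By the maximal inequality there is $\ell=\ell(r,\kappa)\ge1$ such that
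\[
S=\inf\{t\ge1:\|y(t)\|_\infty\ge\ell\}
\]
satisfies $\PP(S>2)\ge\frac78$. For $t>1$ define
\[
k=\frac{8\ell}{t-1},\qquad\eta=e^{-2\ell k}\cosh(ky),\qquad\eta'=ke^{-2\ell k}\sinh(ky),
\]
and
\[
Q=\int\eta\,\omega\,dx,\qquad D_\eta=\int\eta\,\frac{p_x^2}\omega\,dx,\qquad Z=\int\eta\,(1+z_x^2)\,dx .
\]
We have $|\eta'|\le k\eta$, and $\eta'$ vanishes at $x=0,1$. Since $py_x\ge\frac78\omega-2(1+z_x^2)$,
\[
k^2\bigl(\tfrac78Q-2Z\bigr)\le\int k^2\eta\,y_xp\,dx=-\int\eta'p_x\,dx\le\tfrac12D_\eta+\tfrac12k^2Q,
\]
that is,
\begin{equation}\label{hardy}
D_\eta\ge\tfrac34k^2Q-4k^2Z .
\end{equation}
The process $y$ is differentiable in time with $\partial_ty=\theta_x$, and
\[
\partial_t\eta\le\eta'\theta_x+2\ell|\dot k|\eta=\eta'\theta_x+\tfrac14k^2\eta .
\]
So the drift of $Q$ is at most $\frac14k^2Q+\kappa\|\eta\|_\infty+I$, where
\begin{align*}
I&=\int(2\eta p\theta_{xx}+\omega\eta'\theta_x)\,dx=-2D_\eta+\int\eta'p_x\,\frac{1-p^2+2pz_x}\omega\,dx\\
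&\le-2D_\eta+k\sqrt{D_\eta}\bigl(\sqrt Q+2\sqrt Z\bigr)\le-D_\eta+\tfrac12k^2Q+2k^2Z\le-\tfrac14k^2Q+6k^2Z
\end{align*}
by \eqref{hardy}. For $t<S$ we have $\eta\le e^{-\ell k}$, so the drift of $Q$ is then at most $6(1+\|z\|_E^2)+\kappa$. As $Q\ge0$, it follows for $0<\delta<1$ that
\[
e^{-16\ell^2}\E[R(u(2))^2;S>2]\le\E[Q(2);S>2]\le e^{-8\ell^2/\delta}\,\E R(u(1+\delta))^2+6+13\kappa .
\]
The first term on the right tends to $0$ with $\delta$. The maximal inequality for $R(u(t))^2$ on $[2,3]$, applied on the event $\{S>2\}$, completes the proof.
\end{proof}

The difference $w=u-v$ solves $\partial_tw=(aw_x)_x$, where $a$ is a difference quotient of $\arctan$ and $1\le1/a\le1+u_x^2+v_x^2$. As observed in \cite[Lemma 3.2]{ERS}, the bound $\|w\|^2\le\int aw_x^2\,dx\int a^{-1}dx$ gives
\[
\frac d{dt}\|w\|^2\le-\frac{2\|w\|^2}{R(u)^2+R(v)^2}.
\]
If $\|u_0\|,\|v_0\|\le r$, the events of Lemma \ref{smoothing} for $u$ and for $v$ occur together with probability at least $\frac12$. Hence, for some $\delta=\delta(r,\kappa)>0$,
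\begin{equation}\label{local}
\E\|w(3)\|^4\le(1-\delta)\|w(0)\|^4 .
\end{equation}

We conclude by the weighting argument of the weak Harris theorem \cite{HMS}. We may assume $\lambda\kappa\le\frac12$. By \eqref{Lh},
\[
\cL e^{\lambda h}\le\lambda e^{\lambda h}\Bigl(\frac bh-1+\frac{\lambda\kappa}2\Bigr)\le C-\frac\lambda2e^{\lambda h}.
\]
Let $V_n=e^{\lambda h(u(3n))}+e^{\lambda h(v(3n))}$, and let $\E_n$ denote conditional expectation at time $3n$. Then $\E_nV_{n+1}\le\varrho V_n+C_0$ with $\varrho<1$. Put $V_*=2C_0/(1-\varrho)$ and choose $r$ such that $V_n<V_*$ implies $\|u(3n)\|,\|v(3n)\|\le r$. Take $\delta$ from \eqref{local} and $\eps>0$ with $(1-\delta)(1+\eps C_0)<1$. For $X_n=\|w(3n)\|^2(1+\eps V_n)^{1/2}$ the Cauchy--Schwarz inequality gives
\[
(\E_nX_{n+1})^2\le(1+\eps\varrho V_n+\eps C_0)\,\E_n\|w(3n+3)\|^4 .
\]
If $V_n<V_*$, the right-hand side is at most $(1-\delta)(1+\eps C_0)X_n^2$. If $V_n\ge V_*$, it is at most
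\[
\frac{1+\eps V_*(1+\varrho)/2}{1+\eps V_*}\,X_n^2,
\]
because $\|w\|$ does not increase. Both factors are less than $1$, so $\E X_n$ decays geometrically. Since $X_0\le Ce^{\lambda(\|u_0\|+\|v_0\|)}\|w(0)\|^2$ and $\|w(t)\|^2\le X_n$ for $t\ge3n$, the theorem follows.
\end{proof}

Let $\cW_2$ denote the quadratic Wasserstein distance on $H$.

\begin{cor}\label{mixing}
For every $\lambda>0$ there are $C,\gamma>0$, depending only on $\lambda$ and $\kappa$, such that for all $u\in H$ and $t\ge0$
\[
\cW_2(P_t(u,\cdot),\mu)\le Ce^{\lambda\|u\|-\gamma t}.
\]
If $\varphi:H\to\R$ is $\alpha$-H\"older with seminorm $|\varphi|_\alpha$, $0<\alpha\le1$, then
\[
\Bigl|P_t\varphi(u)-\int\varphi\,d\mu\Bigr|\le|\varphi|_\alpha\bigl(Ce^{\lambda\|u\|-\gamma t}\bigr)^\alpha .
\]
\end{cor}

\begin{proof}
We may take $\lambda$ small. Integrate the estimate of Theorem \ref{stability} with respect to $\mu(dv_0)$ and use \eqref{mom1}. The second claim follows by Jensen's inequality.
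\end{proof}

\section{Optimality of the estimates}

\begin{theorem}\label{sharp}
\begin{enumerate}
\item[(i)] If $\sigma\ne0$, then $\int e^{\Lambda\|u\|}\mu(du)=\infty$ for some $\Lambda<\infty$.
\item[(ii)] There is a dense $G_\delta$ set of operators $\sigma\in L_2(U,E)$ such that, for all $\lambda,\delta>0$,
\[
\int e^{\lambda[Du_x]^{2/3+\delta}}\mu_\sigma(du)=\int e^{\lambda\|Au\|^{2+\delta}}\mu_\sigma(du)=\infty .
\]
\item[(iii)] There is an absolute constant $c>0$ such that for every $\sigma$ and all $r,t>0$
\[
\cW_2(P_t(re_1,\cdot),\mu)\ge\max\bigl\{r-\sqrt2\,\pi t,\ c\,re^{-\pi^2t}\bigr\}.
\]
\end{enumerate}
\end{theorem}

By (iii) and Corollary \ref{mixing}, the time needed to come $\eps$-close to $\mu$ from every point of the ball of radius $r\ge1$ in $H$ is of exact order $r+\log(1/\eps)$ for small $\eps$.

\begin{proof}
(i) As $|\theta|\le\pi/2$, for $e\in\cS$ we have
\begin{equation}\label{speed}
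|\la u(t)-u_0-\sigma W_t,e\ra|\le\tfrac\pi2\|e_x\|_{L^1}\,t .
\end{equation}
Choose $e$ with $\|e\|=1$ and $\sigma^*e\ne0$, the adjoint being taken in $H$. For the stationary solution, \eqref{speed} gives
\[
\E e^{\Lambda\la u(1),e\ra}\ge\exp\bigl(\tfrac12\Lambda^2\|\sigma^*e\|_U^2-\tfrac\pi2\Lambda\|e_x\|_{L^1}\bigr)\,\E e^{\Lambda\la u(0),e\ra}.
\]
The two expectations are equal, so they are infinite for large $\Lambda$.

(iii) The equation is invariant under $(u,W)\mapsto(-u,-W)$, so $\mu$ is centred. The first bound is then \eqref{speed} with $e=e_1$. For the second let $u,v$ start at $\pm re_1$, and let $\sigma$ be smooth. Then $w=u-v\ge0$ on $[0,1]$ by the maximum principle. Moser's logarithmic test function gives, for $\eps>0$,
\[
\frac d{dt}\int e_1^2\log(w+\eps)\,dx=\int a\Bigl(\frac{e_1^2w_x^2}{(w+\eps)^2}-\frac{2e_1e_1'w_x}{w+\eps}\Bigr)dx\ge-\|e_1'\|^2=-\pi^2 .
\]
By Jensen's inequality $\la w(t),e_1^2\ra\ge cre^{-\pi^2t}$. By symmetry $2\E\la u(t),e_1^2\ra\ge cre^{-\pi^2t}$, and this extends to all $\sigma$ by \eqref{approx}.

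(ii) The idea is that the curve has slope $m$ on an interval with probability $e^{-Cm}$, and that oscillations are damped $m^2$ times more slowly there. From now on constants may depend on $\sigma$.

\begin{lemma}\label{steep}
Let $\sigma\ne0$ be smooth. There are a nondegenerate closed interval $J\subset(0,1)$ and $C<\infty$ such that $\mu(\min_Ju_x\ge m)\ge e^{-Cm}$ for all $m\ge1$.
\end{lemma}

\begin{proof}
Choose $g$ in the range of $\sigma$ with $g_x\ge1$ on a closed interval $J'\subset(0,1)$, and $J$ in the interior of $J'$. Fix $C_1$ with $\mu(\|u_x\|_\infty<C_1)\ge\frac12$. Let $\psi:J'\to[0,\pi]$ be smooth, zero on $J$, and equal to $\pi$ exactly at the endpoints of $J'$. Let $\chi:J'\to[0,1]$ be smooth, with $\chi=1$ on $\{\psi\le1\}$ and $\chi=0$ on $\{\psi\ge2\}$. For a constant $K$ chosen below put
\[
\zeta=(\sigma W_t-Ktg)_x,\qquad\phi=\psi+\frac\chi{1+t},\qquad q=\cot\phi+\zeta-C_1-1 .
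\]
Let $\Omega_T$ be the event that $\|\zeta(t)\|_{C^2}\le1$ for all $t\le T$. The Cameron--Martin formula and the small ball estimate for finite dimensional Brownian motion give $\PP(\Omega_T)\ge e^{-C(K)T}$ for $T\ge1$.

The function
\[
(\phi,j)\mapsto\arctan(\cot\phi+j)=\tfrac\pi2-\arg(\cos\phi+j\sin\phi+i\sin\phi)
\]
extends smoothly to $[0,\pi]\times\R$. Also $(1+t)^{-1}\le\phi\le3$ wherever $\chi\neq0$. So on $\Omega_T$, for $t\le T$,
\[
|(\arctan q)_{xx}|+|\partial_t\cot\phi|\le C_2,
\]
with $C_2$ independent of $K$ and $T$. Take $K=C_2+1$.

Let $u_0\in\cS$ with $\|p(0)\|_\infty\le C_1$, and work on $\Omega_T$. The function $p-q$ is differentiable in time, is positive at $t=0$, and tends to $+\infty$ at the endpoints of $J'$. At a first zero we would have $\theta_{xx}\ge(\arctan q)_{xx}$, and hence
\[
0\ge\partial_t(p-q)=\theta_{xx}+Kg_x-\partial_t\cot\phi\ge1 .
\]
So there is no zero, and $p(T)\ge q(T)\ge T-C_1-2$ on $J$. By mollification and the pathwise contraction in $H$, this holds for all $u_0\in E$ with $\|p(0)\|_\infty\le C_1$. Now take $T=m+C_1+2$ and use the invariance of $\mu$.
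\end{proof}

Next we note a continuity property. If $(\sigma_k)$ is bounded in $L_2(U,E)$ and $\sigma_k\to\sigma$ in $L_2(U,H)$, then
\begin{equation}\label{cont}
\mu_{\sigma_k}\to\mu_\sigma\quad\text{weakly on }C^1[0,1].
\end{equation}
Indeed, Corollary \ref{mixing} and \eqref{approx} give
\[
\cW_2(\mu_{\sigma_k},\mu_\sigma)\le2Ce^{-\gamma t}+\sqrt t\,\|\sigma_k-\sigma\|_{L_2(U,H)}
\]
for all $t$, and the $H^2$-bound of Theorem \ref{moments} gives tightness on $C^1$.

\begin{lemma}\label{oscillation}
Let $\sigma\ne0$ be smooth and $\eps>0$. There are $c>0$ and operators $\sigma_k$ with $\|\sigma_k-\sigma\|_{L_2(U,E)}\le\eps$ such that for all $m\ge1$
\[
\liminf_{k\to\infty}\|M\|_{L^m(\mu_{\sigma_k})}\ge c\,m^{3/2},\qquad\liminf_{k\to\infty}\|N\|_{L^m(\mu_{\sigma_k})}\ge c\,m^{1/2}.
\]
\end{lemma}

\begin{proof}
Take $J$ and $C_1$ as above, a smooth $\chi\not\equiv0$ supported in $J$ with $0\le\chi\le1$, and a unit vector $f\in U$. For large $k$ put
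\[
\varphi_k=\chi\sin(kx),\qquad\sigma_k=\sigma+\frac\eps k\la f,\cdot\ra_U\,\varphi_k .
\]
Then $\|\sigma_k-\sigma\|_{L_2(U,E)}\le\eps$, and \eqref{cont} applies. Moreover $|\varphi_k''|\le Ck^2$ and $\|\sigma_k^*\varphi_k''\|_U\ge\frac\eps k\|\varphi_k'\|^2-C\ge ck$. Let $u$ be the stationary solution with noise $\sigma_k$. Testing the equation with $\varphi_k''$ gives
\begin{equation}\label{test}
ck|B_t|\le M(u(0))+M(u(t))+Ck^2\int_0^t\int_J|\theta_x(s)|\,dx\,ds,
\end{equation}
where $B$ is a standard Brownian motion independent of $u(0)$.

Fix $m$ and let $\Gamma_s=\{\|p(s)-p(0)\|_\infty\le1\}$. We have $\|u(s)-u(0)\|_{E^*}\le\frac\pi2s+\|\sigma_kW_s\|_{E^*}$, and the $H^2$-norms of $u(s)$ are tight uniformly in $s$ and $k$. By interpolation, $\sup_{s\le m^2/k^2}\PP(\Gamma_s^c)\to0$ as $k\to\infty$. By Theorem \ref{moments}, the variables $(M+N)(u(s))1_{\Gamma_s^c}$ therefore tend to $0$ in $L^m(\PP)$, uniformly in these $s$.

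First take $t=m^2/k^2$ and $\Omega_0=\{\min_Jp(0)>m+1\}$. By Lemma \ref{steep} and \eqref{cont}, $\liminf_k\PP(\Omega_0)^{1/m}\ge c$. On $\Omega_0\cap\Gamma_s$ we have $\int_J|\theta_x(s)|\,dx\le M(u(s))/m^2$. Multiply \eqref{test} by $1_{\Omega_0}$ and take norms in $L^m(\PP)$. Independence, stationarity and $\|B_t\|_{L^m}\ge c\sqrt{mt}$ give
\[
c\,m^{3/2}\le C\|M\|_{L^m(\mu_{\sigma_k})}+o(1),\qquad k\to\infty,
\]
with $c,C$ independent of $m$.

Next take $t=1/k^2$ and $\Omega_0=\{\|p(0)\|_\infty<C_1\}$, so that $\liminf_k\PP(\Omega_0)\ge\frac12$. On $\Omega_0\cap\Gamma_s$ we have $M(u(s))\le CN(u(s))$, and always $\int_J|\theta_x|\,dx\le N$. The same argument gives $c\,m^{1/2}\le C\|N\|_{L^m(\mu_{\sigma_k})}+o(1)$.
\end{proof}

For $n\in\mathbb N$ consider the subsets
\begin{gather*}
\bigl\{\sigma:\ \|M\|_{L^m(\mu_\sigma)}\le n\,m^{3/2-1/n}\text{ for all }m\ge1\bigr\},\\
\bigl\{\sigma:\ \|N\|_{L^m(\mu_\sigma)}\le n\,m^{1/2-1/n}\text{ for all }m\ge1\bigr\}
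\end{gather*}
of $L_2(U,E)$. They are closed, by \eqref{cont} and lower semicontinuity. They have empty interior, by Lemma \ref{oscillation} and the density of the nonzero smooth operators. If $X\ge0$ and $\int e^{\lambda X^\alpha}d\mu_\sigma<\infty$, then $\|X\|_{L^m(\mu_\sigma)}=O(m^{1/\alpha})$. So every $\sigma$ for which one of the integrals in (ii) is finite lies in one of these sets, and Baire's theorem proves (ii).
\end{proof}

\end{document}
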